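# Adjoint Selmer groups of Hida families over $PGL_2$-extensions

Claude

*Autonomous unpublished manuscript*

## 0 Introduction

A Main Conjecture has content only when the Selmer group is cotorsion. For the adjoint representation of a Hida family over the cyclotomic tower, this property is a conjecture of Greenberg [8]. Urban assumes it in [23, Conjecture 3.3] in order to compare the characteristic ideal with the Eisenstein-Klingen ideal. The Taylor-Wiles method gives it in great generality (cf. [11], [19]), and Euler systems now give upper bounds for the characteristic ideal (cf. [17], [15]). All these results concern totally real or CM fields.

Since the work of Harris [10], one also studies Selmer groups over the field cut out by a $p$-adic representation. Cotorsion is again the starting point (cf. [5]), but much less is known. For a solvable tower it can be deduced from the cyclotomic case (cf. [9]). For a non-solvable tower, the method of Coates and Howson [6] starts from a base field over which the tower is pro-$p$, and requires the cyclotomic Selmer group over that field to be cotorsion with $\mu=0$. Such a field is in general neither totally real nor CM, and as far as we know this hypothesis has only been verified in special cases.

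In this article we prove cotorsion over non-solvable towers for the Selmer groups of [23], with no hypothesis on $\mu$-invariants or on residual representations.

Let $p$ be an odd prime and $\mathbf I$ a domain finite and flat over $\mathbf Z_p[[T]]$. Let $\mathcal F$ be an $\mathbf I$-adic ordinary cuspidal eigenform without complex multiplication, with Galois representation $\rho_{\mathcal F}$. For a two-dimensional representation $\sigma$, we put
$$A^n(\sigma)=Sym^{2n}(\sigma)\otimes\det(\sigma)^{-n},$$
so that $A^1(\sigma)=ad^0(\sigma)$. The ordinary line of $\rho_{\mathcal F}$ defines a subspace of dimension $s$ in $A^s(\rho_{\mathcal F})$, stable under the decomposition group at $p$. It gives a Greenberg Selmer group over any algebraic extension $K_\infty$ of $\mathbf Q$ (see paragraph 2.2). For $s=1$, the local conditions are those of [23]. The non-commutative form of Greenberg's conjecture is the following.

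**Conjecture 0.1** *Let $K_\infty$ be a $p$-adic Lie extension of a number field, with Galois group $G$, which is ramified at finitely many places and contains $\mu_{p^\infty}$. Then the Selmer group of $A^s(\rho_{\mathcal F})$ over $K_\infty$ is cotorsion over $\mathbf I[[G]]$.*

Let $F$ be a totally real field. Let $\sigma$ be the $p$-adic representation of an elliptic curve over $F$, or of a Hilbert newform over $F$ of regular algebraic weight, without complex multiplication. We impose no condition on $\sigma$ at $p$. Let $F_0$ be a finite Galois extension of $F$ which is totally real or CM. Our main result is:

**Theorem 0.1** *Let $K_\infty$ be the field $F_0(ad\,\sigma)$ or the field $F_0(ad\,\sigma,\mu_{p^\infty})$, let $G=Gal(K_\infty/F)$, and let $s\ge1$.*

*(i) The Selmer group of $A^s(\rho_{\mathcal F})$ over $K_\infty$ is cotorsion over $\mathbf I[[G]]$.*

*(ii) For all but finitely many specializations $f$ of $\mathcal F$, the Selmer group of $A^s(\rho_f)$ over $K_\infty$ is cotorsion over $\mathbf Z_p[[G]]$.*

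We actually prove this for the adjoint of a self-dual Hida family of any rank (see Theorem 3.3).

The theorem has consequences for the finite layers $K_m$ of the tower, which are not solvable over a totally real field when the image of $\sigma$ modulo $p$ is large. For instance, let $\sigma$ come from an elliptic curve, take $K_\infty=F(ad\,\sigma)$, and put $N_m=[K_m:\mathbf Q]$. For all but finitely many classical $f$ in the family, we obtain
$$\dim H^1_f(K_m,ad^0\rho_f)=O(N_m^{2/3}).$$
Moreover the nearly ordinary deformation space of $\rho_f$ over $K_m$ with fixed determinant has tangent dimension $N_m/2+O(N_m^{2/3})$. The values predicted by Bloch-Kato [3] and by Hida [12] are $0$ and $N_m/2$. The trivial error term is $O(N_m)$.

The proof avoids Artin representations of $G$, about which little is known, and tests the Iwasawa module on the algebraic representations $A^n(\sigma)$. It has three steps.

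(i) An Iwasawa module which is not torsion has unboundedly many homomorphisms to suitable twists of the $A^n(\sigma)$, even when the parity of $n$ is prescribed (section 1).

(ii) Up to a bounded error, these homomorphisms descend to Selmer classes of $A^s(\rho_f)\otimes A^n(\sigma)$ over $F$ (section 2).

(iii) For fixed $f$ and large $n$, such classes need not be de Rham. But we can choose $n$ first, and then move $f$ in its family to a weight much larger than $n$. The classes then lie in the adjoint Bloch-Kato Selmer group of $Sym^s\rho_f\otimes Sym^n\sigma$. This representation is now regular, hence potentially automorphic, and its adjoint Selmer group vanishes (section 3).

The automorphic inputs are the potential automorphy theorem of Patrikis-Taylor [20], which rests on [2], and the vanishing theorems of Newton-Thorne [19] and Thorne [22]. Adjoints of symmetric powers were used by Hida-Tilouine [13] to study the Selmer groups of the $A^s(\rho_{\mathcal F})$. The idea of measuring Iwasawa modules by algebraic representations is found in Ardakov-Wadsley [1] and Fu [7]. For open subgroups of $SL_2(\mathbf Z_p)$, Fu's theorem is much more precise than step (i). We give an elementary argument valid for any coefficient field.

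The result has limits. We do not prove a Main Conjecture, and we prove Conjecture 0.1 only for the towers above. The finite set in Theorem 0.1(ii) is not effective. The method does not apply to $\rho_{\mathcal F}$ itself, so it does not give Harris's original conjecture for elliptic curves.

**Conventions.** The letter $E$ denotes a finite extension of $\mathbf Q_p$ in $\bar{\mathbf Q}_p$, enlarged when necessary, and $O$ its ring of integers. Cohomology is continuous and $h^i=\dim H^i$. We write $M^*$ for a Pontrjagin dual and $V^\vee$ for a linear dual. The cyclotomic character has Hodge-Tate weight $1$.

## 1 Iwasawa modules and symmetric powers

### 1.1 The rank of a measure

We write $A^n$ for the representation $Sym^{2n}\otimes\det^{-n}$ of $PGL_2$.

**Theorem 1.1** *Let $Y$ be a compact subset of $PGL_2(E)$, let $\mu$ be a nonzero bounded $\mathbf C_p$-valued measure on $Y$, and let $e\in\{1,2\}$. Then the ranks of the operators*
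$$\int_Y A^n(\gamma)\,d\mu(\gamma),\qquad n=e,\ e+2,\ e+4,\dots$$
*are unbounded.*

**Proof:** Fix $r\ge1$. The field $\mathbf C_p$ has infinite transcendence degree over $E$. We can therefore choose vectors $v_1,\dots,v_r\in\mathbf C_p^2$ and linear forms $\ell_1,\dots,\ell_r$ on $\mathbf C_p^2$ whose $4r$ coordinates are algebraically independent over $E$. For $\gamma\in Y$ with lift $\tilde\gamma\in GL_2(E)$, put
$$\phi_{ij}(\gamma)=\ell_i(\tilde\gamma v_j)^2/\det\tilde\gamma .$$
Then $\phi_{ij}^n$ is the matrix coefficient of $A^n$ attached to the vector $v_j^{2n}$ and the linear form $\ell_i^{2n}$. It suffices to find $n$ in our progression for which
$$\Delta_n=\det\Big(\int_Y\phi_{ij}^n\,d\mu\Big)_{1\le i,j\le r}$$
is nonzero.

On the compact space $Z=\mathfrak S_r\times Y^r$, consider the nonzero measure $\nu=sgn\otimes\mu^{\otimes r}$ and the continuous function
$$\Phi(w,\gamma_1,\dots,\gamma_r)=\prod_{i=1}^r\phi_{i,w(i)}(\gamma_i).$$
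Expanding the determinant gives $\Delta_n=\int_Z\Phi^n\,d\nu$.

We may regard each value of $\Phi^2$ as a polynomial over $E$ in the $4r$ coordinates. This polynomial is nonzero. Its irreducible factors are the bilinear forms $\ell_i(\tilde\gamma_iv_{w(i)})$, which are irreducible because $\tilde\gamma_i$ is invertible. Such a factor, known up to a scalar, determines $i$, $w(i)$ and $\gamma_i$. Hence $\Phi^2$ is injective on $Z$ and vanishes nowhere.

By Kaplansky's Stone-Weierstrass theorem [14], the algebra $\mathbf C_p[\Phi^2]$ is dense in $C(Z,\mathbf C_p)$. So is $\Phi^e\,\mathbf C_p[\Phi^2]$. Since $\nu\ne0$, one of the $\Delta_{e+2j}$ is nonzero. ∎

### 1.2 Application to Iwasawa modules

From now on, $\mathbf I$ is any domain which contains $\Lambda=\mathbf Z_p[[T_1,\dots,T_t]]$, with $t\ge0$, and is finite over it. A *point* is a continuous homomorphism $x:\mathbf I\to\bar{\mathbf Q}_p$. A property holds for *almost all* $x$ if it holds outside the zeros of some nonzero element of $\mathbf I$. When $t=1$, this excludes finitely many points.

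A set of points is called *dense* if it is stable under $Gal(\bar{\mathbf Q}_p/\mathbf Q_p)$ and no nonzero element of $\mathbf I$ vanishes on it. Removing the zeros of a nonzero element of $\mathbf I$ preserves density.

No nonzero element of $\mathbf I\otimes_{\mathbf Z_p}\bar{\mathbf Q}_p$ vanishes on a dense set either. Indeed, write it as $\sum b_i\otimes e_i$ with the $e_i$ linearly independent over $\mathbf Q_p$. If it vanishes at all conjugates of $x$, then $\sum x(b_i)\,\theta(e_i)=0$ for all $\theta\in Gal(\bar{\mathbf Q}_p/\mathbf Q_p)$, and so all the $x(b_i)$ are zero.

Let $G$ be a compact $p$-adic Lie group and $G_0$ an open normal uniform subgroup. The ring $\Lambda[[G_0]]$ is Noetherian and has no zero divisors (cf. [16]). A finitely generated $\mathbf I[[G]]$-module is called *torsion* if it is torsion over $\Lambda[[G_0]]$. If $W$ is a representation of $G$ over $E$ and $x(\mathbf I)\subset E$, we write $W_x$ for the $\mathbf I[[G]]$-module $W$ on which $\mathbf I$ acts through $x$.

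Assume that $G$ is a closed subgroup of $PGL_2(E)\times\Delta$, where $\Delta$ is a profinite group.

**Proposition 1.1** *Let $X$ be a finitely generated $\mathbf I[[G]]$-module. Assume that for every irreducible representation $\tau$ of $\Delta$ with open kernel, there are a parity $e(\tau)$ and a constant $C(\tau)$ with the following property: for each $n\ge1$ of parity $e(\tau)$, the inequality*
$$\dim Hom_{\mathbf I[[G]]}\big(X,(A^n\otimes\tau)_x\big)\le C(\tau)$$
*holds on a dense set of points $x$, which may depend on $n$. Then $X$ is torsion.*

**Proof:** Assume that $X$ is not torsion.

**First step.** *There is a nonzero $\mathbf I[[G]]$-linear map $\varphi:X\to\mathbf I[[G]]$.*

The module $X$ has a nonzero $\Lambda[[G_0]]$-linear map to the skew field of fractions of $\Lambda[[G_0]]$. Clearing denominators on the right gives a nonzero map $\varphi_0:X\to\Lambda[[G_0]]$. The formula
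$$\varphi_1(\xi)=\sum_{g\in G/G_0}g\,\varphi_0(g^{-1}\xi)$$
defines a nonzero $\Lambda[[G]]$-linear map $X\to\Lambda[[G]]$. Then $\xi\mapsto(b\mapsto\varphi_1(b\xi))$ is a nonzero $\mathbf I[[G]]$-linear map from $X$ to $Hom_\Lambda(\mathbf I,\Lambda)[[G]]$. Finally $Hom_\Lambda(\mathbf I,\Lambda)$ is a finitely generated torsion-free $\mathbf I$-module of rank one, so it embeds in $\mathbf I$.

**Second step.** Choose $a\neq0$ in the image of $\varphi$. Each $w\in W$ defines a homomorphism $\xi\mapsto x(\varphi(\xi))w$ from $X$ to $W_x$. Therefore
$$\dim Hom_{\mathbf I[[G]]}(X,W_x)\ \ge\ \mathrm{rank}\,(x(a)\mid W).\tag{1}$$

Choose a point $x_0$ with $x_0(a)\ne0$, and let $Y$ be the image of $G$ in $PGL_2(E)$. The locally constant functions on $\Delta$ are spanned by the matrix coefficients of the representations $\tau$. So there are a $\tau$ and a matrix coefficient $\psi$ of $\tau$ such that the push-forward $\mu$ of $\psi\cdot x_0(a)$ to $Y$ is nonzero.

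The operator of $\mu$ on $A^n$ factors through the operator of $x_0(a)$ on $A^n\otimes\tau$. By Theorem 1.1, there is an $n\geq 1$ of parity $e(\tau)$ such that $x_0(a)$ has rank greater than $C(\tau)$ on $A^n\otimes\tau$.

The matrix of $a$ on $A^n\otimes\tau$ has entries in $\mathbf I\otimes_{\mathbf Z_p}\bar{\mathbf Q}_p$, and we have shown that it has a nonzero minor of size greater than $C(\tau)$. This minor is nonzero at some point of the dense set attached to $n$. By (1), this contradicts the hypothesis. ∎

The next lemma will bound all the error terms in the descent.

**Lemma 1.1** *Let $G'$ be a compact $p$-adic Lie group of dimension at most $\delta$, with a continuous homomorphism $G'\to PGL_2(E)$ whose image is infinite. For every finite-dimensional continuous representation $U$ of $G'$ over $E$, and for all $i$ and $n$,*
$$h^i(G',U\otimes A^n)\le 2^\delta\dim U.$$

**Proof:** Let $\mathfrak g$ be the Lie algebra of $G'$. By [16, V.2.4.10], the group in question embeds in $H^i(\mathfrak g,U\otimes A^n)$.

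Choose $y\in\mathfrak g$ with nonzero image in $\mathfrak{sl}_2(E)$. On $A^n$, the element $y$ has either distinct eigenvalues or a single Jordan block. So $A^n$ is generated over $E[y]$ by one vector $v$.

The space of $i$-cochains is $U'\otimes A^n$, where $U'=Hom(\wedge^i\mathfrak g,U)$. It is generated over $E[y]$ by $U'\otimes v$, because
$$u\otimes y^{j+1}v=y(u\otimes y^jv)-yu\otimes y^jv.$$
Since $E[y]$ is principal, every subquotient is generated by $\dim U'\le2^\delta\dim U$ elements. The cohomology is a subquotient on which $y$ acts by zero, by Cartan's formula. ∎

## 2 Selmer groups over a $PGL_2$-tower

### 2.1 Notations and definitions

Let $F$ be a totally real number field. We use the terminology of [2, §§2.1, 5.1] for weakly compatible systems of representations of $G_F$. Such a system is *regular* if its Hodge-Tate weights at each embedding of $F$ are distinct. It is *totally odd polarized* if its members preserve, up to a compatible system of multipliers, either an alternating form with totally odd multiplier or a symmetric form with totally even multiplier. This last property, as well as purity, is preserved by tensor products and symmetric powers.

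**Definition 2.1** *A representation of $G_F$ over $\bar{\mathbf Q}_p$ is called good if it is irreducible on every open subgroup and belongs to a pure, regular, totally odd polarized weakly compatible system.*

The conjugates of a good representation under $Gal(\bar{\mathbf Q}_p/\mathbf Q_p)$ are good. The representations $\sigma$ of the introduction are good (for Hilbert newforms, cf. [2, Theorem 2.1.1]).

We fix a good representation $\sigma:G_F\to GL_2(E)$. Let $\kappa\ge1$ be the largest difference between its two Hodge-Tate weights, taken over all embeddings of $F$.

Let $F_0/F$ be a finite Galois extension which is totally real or CM, and let $F'$ be either $F_0$ or $F_0(\mu_{p^\infty})$. We set
$$K_\infty=F'(ad\,\sigma),\qquad \Delta=Gal(F'/F),\qquad G=Gal(K_\infty/F)\subset PGL_2(E)\times\Delta,$$
and $\delta=\dim G$. All complex conjugations have the same image $c$ in $\Delta$, and $c$ is central.

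For each finite place $v$ of $F$, we fix decomposition and inertia groups $D_v\supset I_v$. Let $G_v$ be the image of $I_v$ in $G$. We will use two facts.

- If $v\mid p$, the image of $G_v$ in $PGL_2(E)$ is infinite, because $ad^0\sigma$ has a nonzero Hodge-Tate weight.
- If $v\nmid p$, the image of $G_v$ in $\Delta$ is finite. So either $G_v$ is finite or its image in $PGL_2(E)$ is infinite.

### 2.2 The Selmer groups

Let $V$ be a finite-dimensional representation of $G_F$ over $Frac(\mathbf I)$, ramified at finitely many places. We assume that it has a stable lattice, that is, a finitely generated $\mathbf I$-submodule spanning $V$ on which $G_F$ acts continuously. Lattices are not assumed to be free. Suppose that a $D_v$-stable subspace $V_v^+$ is given for each $v\mid p$, and put $V_v^+=0$ for $v\nmid p$.

Choose a stable lattice $M$ in $V^\vee$ and put $M_v=M\cap(V_v^+)^\perp$. For a finite set $\Sigma$ of finite places not dividing $p$, we define
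$$Sel_\Sigma(K_\infty,M^*)=Ker\Big(H^1(K_\infty,M^*)\to\prod_{v\notin\Sigma}\ \prod_{w\mid v}H^1(I_w,M_w^*)\Big).$$
Here $w$ runs over the places of $K_\infty$ above the finite place $v$, and $M_w$ is the corresponding conjugate of $M_v$. If $M$ is dual to a free lattice $\mathbf T$, then $M^*=\mathbf T\otimes\mathbf I^*$, as in [23].

Let $X_\Sigma(V)$ be the Pontrjagin dual of this Selmer group. Any two lattices are contained in one another after multiplication by a nonzero element of $\Lambda$. Hence the property of $X_\Sigma(V)$ being torsion does not depend on $M$.

Let $S$ be a finite set of places containing $\Sigma$, the places above $p\infty$, and the places ramified in $V$ or in $K_\infty$. Let $F_S$ be the maximal extension of $F$ unramified outside $S$. We put
$$\Gamma=Gal(F_S/F),\qquad H=Gal(F_S/K_\infty),\qquad H_v=Ker(I_v\to G).$$
Then $X_\Sigma(V)$ is the quotient of $H_1(H,M)$ by the closed $\mathbf I[[G]]$-submodule generated by the images of the $H_1(H_v,M_v)$, for the finite places $v\in S\setminus\Sigma$.

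This module is finitely generated. Indeed, let $\Gamma_0$ be the inverse image of $G_0$ in $\Gamma$. In the exact sequence
$$H_2(G_0,M_H)\to H_1(H,M)_{G_0}\to H_1(\Gamma_0,M),$$
the outer terms are finitely generated over $\mathbf I$, and Nakayama's lemma applies.

For almost all points $x$, the modules $M$, $M_v$ and $M/M_v$ are locally free at $x$. For such $x$ we put $V_x=Hom_{\mathbf I}(M,E)$, where $\mathbf I$ acts on $E$ through $x$. We let $V_{x,v}^+$ be the annihilator of $M_v$, so that
$$V^-_{x,v}:=V_x/V_{x,v}^+=Hom_{\mathbf I}(M_v,E).$$

We also need Selmer groups at finite level. Let $U$ be a representation of $G_F$ over $E$ with $D_v$-stable subspaces $U_v^+$ for $v\mid p$, and let $K/F$ be finite. We denote by $Sel_\Sigma(K,U)$ the space of classes in $H^1(K,U)$ which are unramified at the finite places outside $\Sigma$ and $p$, and which vanish in $H^1(K_w,U/U_w^+)$ for all $w\mid p$. If $W$ is a representation of $G$, we always endow $V_x\otimes W$ with the subspaces $V_{x,v}^+\otimes W$.

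### 2.3 Descent to the base field

**Lemma 2.1** *Let $H'$ be a profinite group acting continuously on a finitely generated $\mathbf I$-module $N$. For almost all $x$, and for every finite-dimensional $E$-vector space $W$, the natural map*
$$H^1\big(H',Hom_{\mathbf I}(N,W_x)\big)\to Hom^{cont}_{\mathbf I}\big(H_1(H',N),W_x\big)$$
*is bijective.*

**Proof:** Let $C_\bullet$ be the completed bar complex of $N$. Then $Hom^{cont}_{\mathbf I}(C_\bullet,W_x)$ is the complex of continuous cochains with values in $Hom_{\mathbf I}(N,W_x)$. Let $Z$ be the cokernel of $C_2\to C_1$, and let $N'$ be the image of $C_1$ in $C_0=N$. The cocycles are the continuous $\mathbf I$-linear maps $Z\to W_x$, and we have an exact sequence
$$0\to H_1(H',N)\to Z\xrightarrow{\ \pi\ }N'\to0.$$

Choose $h\ne0$ in $\mathbf I$ such that $N'[1/h]$ and $(N/N')[1/h]$ are free, and assume $x(h)\ne0$. There is an $\mathbf I$-linear map $j:N'\to Z$ with $\pi j=h^k$ for some $k$. It is continuous since $N'$ is finitely generated. The map $h^k-j\pi$ sends $Z$ to $H_1(H',N)$ and equals $h^k$ on this submodule. This proves surjectivity.

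A cocycle which vanishes on $H_1(H',N)$ factors through $N'$. It extends to $N$ by the choice of $h$, so it is a coboundary. ∎

**Proposition 2.1** *There is a constant $C$ with the following property. For almost all $x$, for all $n\geq 1$ and for all representations $\tau$ of $\Delta$ with open kernel, the representation $W=A^n(\sigma)\otimes\tau$ satisfies*
$$\dim Hom_{\mathbf I[[G]]}(X_\Sigma(V),W_x)\le\dim Sel_\Sigma(F,V_x\otimes W)+C\dim\tau .$$
*The excluded points do not depend on $n$ or $\tau$.*

**Proof:** Take $x$ such that Lemma 2.1 holds for $(H,M)$ and for the pairs $(H_v,M_v)$ with $v\in S$. Put $b=2^\delta\dim V\dim\tau$.

Homomorphisms $X_\Sigma(V)\to W_x$ are continuous because $X_\Sigma(V)$ is finitely generated. By Lemma 2.1, they form a subspace
$$\mathcal H\subset H^1(H,V_x\otimes W)^G$$
whose elements vanish in $H^1(H_v,V^-_{x,v}\otimes W)$ for every finite $v\in S\setminus\Sigma$.

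Consider the exact sequence
$$H^1(\Gamma,V_x\otimes W)\to H^1(H,V_x\otimes W)^G\to H^2(G,V_x^H\otimes W).$$
Its usual construction works with continuous cochains, since $\Gamma\to G$ has a continuous section and the coboundaries of $H$ form a finite-dimensional space. Let $\mathcal H'$ be the inverse image of $\mathcal H$ in the first term. By Lemma 1.1,
$$\dim\mathcal H\le\dim\mathcal H'+b.$$

Let $v\in S\setminus\Sigma$ be finite. The image of $\mathcal H'$ in $H^1(I_v,V^-_{x,v}\otimes W)$ lies in the subspace
$$H^1\big(G_v,(V^-_{x,v})^{H_v}\otimes W\big).$$
This subspace is zero if $G_v$ is finite. Otherwise it has dimension at most $b$, by Lemma 1.1 and paragraph 2.1.

For $v\mid p$, the kernel of the restriction from $H^1(D_v,V^-_{x,v}\otimes W)$ to $H^1(I_v,V^-_{x,v}\otimes W)$ has dimension at most
$$h^0\big(G_v,(V^-_{x,v})^{H_v}\otimes W\big)\le b.$$

Thus a subspace of $\mathcal H'$ of codimension at most $2b\,\#S$ is contained in $Sel_\Sigma(F,V_x\otimes W)$. We can take $C=(1+2\#S)\,2^\delta\dim V$. ∎

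### 2.4 Specialization

The definitions of paragraph 2.2, applied to the ring $O$, give a module $X_\Sigma(V_x)$ over $O[[G]]$. Let $K_m$ be the fixed field of $G_m=G_0^{p^m}$, and put $N_m=[K_m:\mathbf Q]$. Thus $N_m=N_0\,p^{\delta m}$.

**Proposition 2.2** *Assume that $X_\Sigma(V)$ is torsion. Then for almost all $x$, the module $X_\Sigma(V_x)$ is torsion and*
$$\dim Sel_\Sigma(K_m,V_x)=O(N_m^{1-1/\delta}).$$

**Proof:** Choose finitely many generators of $X_\Sigma(V)$ over $\Lambda[[G_0]]$, and for each of them a nonzero element of $\Lambda[[G_0]]$ which kills it. For almost all $x$, these elements remain nonzero in $O[[G_0]]$. So $X_\Sigma(V)\otimes_{\mathbf I,x}O$ is torsion.

Let $M_x$ be the image of $M\otimes_{\mathbf Z_p}O$ in $V_x^\vee$, and let $N$ be the kernel. We use the lattice $M_x$ to define $X_\Sigma(V_x)$. In the exact sequence
$$H_1(H,M)\otimes_{\mathbf Z_p} O\to H_1(H,M_x)\to N_H,$$
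the last term is finitely generated over $\mathbf I\otimes_{\mathbf Z_p} O$, and this ring acts on the middle term through $O$. The induced map
$$X_\Sigma(V)\otimes_{\mathbf I,x}O\to X_\Sigma(V_x)$$
therefore has a cokernel which is finitely generated over $O$. Since $\delta>0$, the module $X_\Sigma(V_x)$ is torsion.

By Lemma 2.1 for the ring $O$, restriction to $H$ gives a map
$$Sel_\Sigma(K_m,V_x)\to Hom_O\big(X_\Sigma(V_x)_{G_m},E\big).$$
Its kernel lies in $H^1(G_m,V_x^H)$. This space has dimension at most $\delta\dim V$, since $G_m$ has $\delta$ topological generators. Finally, by a theorem of Harris (Theorem 1.10 of the correction to [10]), the $G_m$-coinvariants of a finitely generated torsion module have rank $O(p^{(\delta-1)m})$. ∎

## 3 Galois representations

### 3.1 Potential automorphy and adjoint Selmer groups

We recall the two automorphic results that we need.

**Theorem 3.1** *(Patrikis-Taylor [20, Theorem 2.1]) Consider a pure, regular, totally odd polarized weakly compatible system over a totally real field. Over some finite totally real extension, each of its members becomes a direct sum of Galois representations attached to regular algebraic polarizable cuspidal automorphic representations.*

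Let $L$ be a CM field with maximal totally real subfield $L^+$. Let $R$ be the $p$-adic representation of a regular algebraic polarizable cuspidal representation of $GL_N(\mathbf A_L)$, and assume that $R$ is irreducible. The polarization extends the action of $G_L$ on $End(R)$ to an action of $G_{L^+}$. A complex conjugation acts by $X\mapsto-X^\dagger$, where $\dagger$ is the adjoint for the polarizing pairing. We denote this representation by $Ad\,R$.

**Theorem 3.2** *(Thorne [22], extending Newton-Thorne [19]) If $R$ is irreducible on $G_{L(\mu_{p^\infty})}$, then $H^1_f(L^+,Ad\,R)=0$.*

The Weil-Deligne representations of $R$ at the finite places $w\nmid p$ are pure (cf. [4], [2, Theorem 2.1.1]). Consequently
$$H^0(L_w,End(R)(1))=0\qquad\text{for } w\nmid p.\tag{2}$$

We also use the Greenberg-Wiles formula. For local conditions $\mathcal L=(\mathcal L_w)$ on a representation $U$ of $G_K$, it reads
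$$h^1_{\mathcal L}(K,U)-h^1_{\mathcal L^\perp}(K,U^\vee(1))=h^0(K,U)-h^0(K,U^\vee(1))+\sum_w\big(\dim\mathcal L_w-h^0(K_w,U)\big).\tag{3}$$
When $U$ is de Rham, the conditions $H^1_f$ for $U$ and for $U^\vee(1)$ are orthogonal complements. For these conditions, a finite place $w\nmid p$ contributes $0$ to the sum. A place $w\mid p$ contributes the number of positive Hodge-Tate weights of $U$, counted over all embeddings of $K_w$ (cf. [3, §3]).

### 3.2 A vanishing result

Let $\rho$ be a representation which preserves a nondegenerate symmetric or alternating form up to a character. Let $X\mapsto X^\iota$ be the adjoint for this form. For $\varepsilon=\pm1$ we put
$$ad_\varepsilon(\rho)=\{X\in End(\rho)\ ;\ X^\iota=-\varepsilon X\}.$$
Thus $ad_{1}(\rho)$ is the orthogonal or symplectic Lie algebra. If $\rho$ is absolutely irreducible on every open subgroup, it has no nontrivial self-twist, so the form is unique up to a scalar.

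The summand $A^n$ of $End(Sym^n)$ is spanned by the $n$-th powers of the nilpotent elements of $\mathfrak{sl}_2$. Therefore
$$X^\iota=(-1)^nX\qquad\text{for }X\in A^n.\tag{4}$$

**Proposition 3.1** *Let $n\ge1$. Let $\rho$ be a good representation whose Hodge-Tate weights at each embedding of $F$ differ pairwise by more than $n\kappa$. Let $V$ be a subrepresentation of $ad_\varepsilon(\rho)$. Let $\tau$ be an Artin representation of $G_F$ on which every complex conjugation acts by the scalar $\varepsilon(-1)^n$. Put $U=V\otimes A^n(\sigma)\otimes\tau$. Then*

*(i) $H^1_f(F,U)=0$ and $H^1_f(F,U(1))=0$;*

*(ii) $H^1_f(F_v,U)=H^1(F_v,U)$ for every finite $v\nmid p$.*

**Proof:** Put $R=\rho\otimes Sym^n\sigma$ and $N=\dim R$.

**First step.** *For every finite extension $L$ of $F$, the representation $R$ is irreducible on $G_{L(\mu_{p^\infty})}$.*

Let $\mathfrak s$ be the Lie algebra of the Zariski closure of the projective image of $\rho$. It is semisimple and acts irreducibly, since $\rho$ is irreducible on every open subgroup. The corresponding algebra for $\sigma$ is $\mathfrak{sl}_2$.

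The algebra $\mathfrak h$ attached in the same way to the pair $(\rho,\sigma)$ is a subalgebra of $\mathfrak s\times\mathfrak{sl}_2$ which surjects onto both factors. If it is not the whole product, it is the graph of a surjection $\mathfrak s\to\mathfrak{sl}_2$. Then $ad^0\sigma$ is a subquotient of $End(\rho)$ on an open subgroup. This is impossible, because the nonzero Hodge-Tate weights of $End(\rho)$ exceed $\kappa$ in absolute value.

Hence $\mathfrak h=\mathfrak s\times\mathfrak{sl}_2$. This algebra is perfect and $G_{L(\mu_{p^\infty})}$ contains the commutators of $G_L$. So the Zariski closure of the image of $G_{L(\mu_{p^\infty})}$ also has Lie algebra $\mathfrak h$, which acts irreducibly on $R$.

**Second step.** *Potential automorphy.*

At each embedding, the Hodge-Tate weights of $Sym^n\sigma$ are distinct and lie in an interval of length at most $n\kappa$. By our hypothesis, $R$ is regular. It therefore belongs to a pure, regular, totally odd polarized system.

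Let $\chi$ be the character of $\mathbf Q(\sqrt{-1})$, and choose $j\in\{0,1\}$ with $(-1)^j=\varepsilon(-1)^n$. The field $F_1$ cut out by $\tau\otimes\chi^j$ is totally real. By Theorem 3.1 and the first step, there is a finite totally real extension $F_2/F_1$ over which $R$ comes from a regular algebraic polarizable cuspidal representation.

Its quadratic base change to $L=F_2(\sqrt{-1})$ is cuspidal, since $R$ is irreducible on $G_L$. Theorem 3.2 gives
$$H^1_f(F_2,Ad\,R)=0.$$

**Third step.** *The structure of $Ad\,R$.*

Let $\beta$ be the tensor product of the forms on $\rho$ and on $Sym^n\sigma$, and let $c_v$ be a complex conjugation. The polarizing pairing over $L$ is $\beta(u,c_vu')$, which is symmetric by total oddness. Its adjoint is $X^\dagger=c_vX^\iota c_v^{-1}$. Therefore
$$Ad\,R=ad_{1}(R)\ \oplus\ \big(ad_{-1}(R)\otimes\chi\big)$$
as representations of $G_{F_2}$.

By (4), the space $V\otimes A^n(\sigma)$ lies in $ad_{\varepsilon(-1)^n}(R)$. It is a direct summand, since $End(R)$ is semisimple. So the restriction of $U$ to $G_{F_2}$ is a direct summand of $(Ad\,R)^{\oplus\dim\tau}$.

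**Fourth step.** *Conclusion.*

We apply (3) to the self-dual representation $Ad\,R$ over $F_2$.

- We have $h^0(F_2,Ad\,R)=0$, since complex conjugation acts by $-1$ on the scalars.
- We have $h^0(F_2,Ad\,R(1))=0$ by (2).
- At each embedding there are $N(N-1)/2$ positive Hodge-Tate weights, by regularity.
- At each real place the invariants have dimension $N(N-1)/2$, since the pairing is symmetric.

The right side of (3) is thus zero, and $H^1_f(F_2,Ad\,R(1))=0$.

Restriction from $F$ to $F_2$ is injective and preserves $H^1_f$, so we get (i). For $v\nmid p$, the codimension of $H^1_f(F_v,U)$ in $H^1(F_v,U)$ is $h^0(F_v,U^\vee(1))$. This is zero by (2), which proves (ii). ∎

### 3.3 Self-dual Hida families

**Definition 3.1** *A self-dual Hida family over $F$ is a representation $\rho$ of $G_F$ of dimension $d\ge2$ over $Frac(\mathbf I)$, ramified at finitely many places and having a stable lattice, together with*

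*(a) a nondegenerate symmetric or alternating form preserved by $\rho$ up to a character;*

*(b) for each $v\mid p$, a full $D_v$-stable flag $0=Fil_0\subset Fil_1\subset\dots\subset Fil_d$.*

*We require that for every $B$ there be a dense set $\mathcal X_B$ of points $x$ at which these data specialize, at which $\rho_x$ is good, and at which the Hodge-Tate weights $k_i$ of the $Fil_i/Fil_{i-1}$ satisfy $k_i-k_{i+1}>B$ for every $v\mid p$ and every embedding of $F_v$.*

We denote by $\mathfrak n_v\subset End(\rho)$ the space of endomorphisms sending each $Fil_i$ into $Fil_{i-1}$. We can now state the main theorem, for any tower $K_\infty$ as in paragraph 2.1.

**Theorem 3.3** *Let $\rho$ be a self-dual Hida family over $F$, and let $V$ be a subrepresentation of $ad_\varepsilon(\rho)$. Put $V_v^+=V\cap\mathfrak n_v$ and $V(1)^+_v=V_v^+(1)$ for $v\mid p$. Then*

*(i) $X_\Sigma(V)$ is a torsion $\mathbf I[[G]]$-module for every $\Sigma$;*

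*(ii) $X_\emptyset(V(1))$ is a torsion $\mathbf I[[G]]$-module.*

*In both cases, the conclusions of Proposition 2.2 hold for almost all $x$.*

### 3.4 Proof of Theorems 3.3 and 0.1

We verify the hypothesis of Proposition 1.1. Let $\tau$ be an irreducible representation of $\Delta$ with open kernel. The central element $c$ acts on it by a sign. Define the parity $e(\tau)$ by
$$\tau(c)=\varepsilon(-1)^{e(\tau)}.$$
Fix $n\ge1$ of this parity, and put $W=A^n(\sigma)\otimes\tau$ and $B=n\kappa+1$.

For almost all $x$, the space $V_x$ is a subrepresentation of $ad_\varepsilon(\rho_x)$, and $V_{x,v}^+$ lies in the specialization of $\mathfrak n_v$. After removing from $\mathcal X_B$ the zeros of a nonzero element of $\mathbf I$, we may assume that these properties, and Proposition 2.1 for $V$ and for $V(1)$, hold on $\mathcal X_B$. This set is still dense.

Take $x\in\mathcal X_B$ and put $U=V_x\otimes W$.

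**Fact.** *We have $Sel_\Sigma(F,U)=0$ and $Sel_\emptyset(F,U(1))=0$.*

**Proof:** Let $v\mid p$ and $j\in\{0,1\}$, and put $U'=V_{x,v}^+\otimes W(j)$. This representation is de Rham. The Hodge-Tate weights of $V_{x,v}^+$ are at least $B+1$, and those of $W$ are at least $-n\kappa$. So all the weights of $U'$ are at least $2$.

It follows that $h^2(F_v,U')=h^0(F_v,U'^\vee(1))=0$. The local Euler characteristic formula then gives
$$h^1(F_v,U')=h^0(F_v,U')+[F_v:\mathbf Q_p]\dim U'=\dim H^1_f(F_v,U').$$
A class satisfying the Selmer condition at $v$ comes from $H^1(F_v,U')$. Hence it lies in $H^1_f(F_v,U(j))$.

At the places $v\nmid p$, the unramified classes are those of $H^1_f$. At the places of $\Sigma$, every class of $U$ lies in $H^1_f$, by Proposition 3.1(ii). Therefore
$$Sel_\Sigma(F,U)\subset H^1_f(F,U),\qquad Sel_\emptyset(F,U(1))\subset H^1_f(F,U(1)).$$
The two groups on the right vanish by Proposition 3.1(i). ∎

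Let $X$ be $X_\Sigma(V)$ or $X_\emptyset(V(1))$. By the Fact and Proposition 2.1,
$$\dim Hom_{\mathbf I[[G]]}(X,W_x)\le C\dim\tau\qquad\text{for all }x\in\mathcal X_B,$$
where $C$ does not depend on $n$. By Proposition 1.1, the module $X$ is torsion. This proves Theorem 3.3. ∎

We now deduce Theorem 0.1. Take for $\rho$ the restriction of $Sym^s\rho_{\mathcal F}$ to $G_F$. The determinant pairing gives the form (a). By [24], the representation $\rho_{\mathcal F}$ has a line stable under the decomposition group at $p$, with unramified quotient. This line gives the flags (b). At a classical point of weight $k$, the successive Hodge-Tate weights differ by $k-1$.

Only finitely many classical specializations of $\mathcal F$ have complex multiplication. Indeed, only finitely many imaginary quadratic fields are unramified outside $p$ and the level. For each of them, some inert prime has a nonzero Hecke eigenvalue in $\mathbf I$, since $\mathcal F$ has no complex multiplication.

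At the other classical points of weight $k\ge2$, the Zariski closure of the image of Galois contains $SL_2$ (cf. [21]), so $\rho_x$ is good. Those of weight $k>B+1$ form an infinite Galois-stable set, which is dense. Hence $\rho$ is a self-dual Hida family.

By (4), the representation $V=A^s(\rho_{\mathcal F})$ lies in $ad_\varepsilon(\rho)$ for $\varepsilon=(-1)^{s+1}$. The space $V\cap\mathfrak n_v$ is the step of dimension $s$ in its ordinary filtration. Theorem 0.1 now follows from Theorem 3.3(i). ∎

### 3.5 An application to deformations over the finite layers

We keep the family $\mathcal F$ and the tower $K_\infty$ of Theorem 0.1, with the layers $K_m$ of paragraph 2.4. These fields are totally imaginary, because $G_m$ is normal and torsion-free while complex conjugations have order two in $G$.

Let $f$ be a classical specialization of $\mathcal F$ of weight at least $2$, and put $V_f=ad^0\rho_f$. For $w\mid p$, let $\mathfrak b_w\subset V_f$ be the Borel subalgebra preserving the ordinary line. Let $S$ be as in paragraph 2.2, and put $\Gamma_m=Gal(F_S/K_m)$. The tangent space of the nearly ordinary deformation problem with fixed determinant is
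$$t_m=Ker\Big(H^1(\Gamma_m,V_f)\to\prod_{w\mid p}H^1(K_{m,w},V_f/\mathfrak b_w)\Big).$$
The obstructions to unrestricted deformations lie in $H^2(\Gamma_m,V_f)$ (cf. [18]).

**Corollary 3.1** *Let $s\ge1$. For all but finitely many classical specializations $f$ of $\mathcal F$ of weight at least $2$, we have, as $m\to\infty$:*

*(i) $\dim H^1_f(K_m,A^s(\rho_f))=O(N_m^{1-1/\delta})$;*

*(ii) $\dim H^2(\Gamma_m,V_f)=O(N_m^{1-1/\delta})$;*

*(iii) $\dim t_m=N_m/2+O(N_m^{1-1/\delta})$.*

**Proof:** Let $P_m$ be the number of places of $K_m$ above $p$. For $v\mid p$, the group $G_v\cap G_0$ contains an element of infinite order. Its order modulo $G_m$ is at least a positive constant times $p^m$. Hence
$$P_m=O(N_m^{1-1/\delta}).$$

(i) Put $U=A^s(\rho_f)$. For $w\mid p$, the quotient $U/U_w^+$ has no positive Hodge-Tate weight. So $H^1_f(K_{m,w},U/U_w^+)$ has dimension $h^0(K_{m,w},U/U_w^+)\le s+1$. It follows that
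$$\dim H^1_f(K_m,U)\le\dim Sel_\emptyset(K_m,U)+(s+1)P_m .$$
We conclude by Theorem 3.3(i).

(ii) By Poitou-Tate duality, the space of locally trivial classes in $H^2(\Gamma_m,V_f)$ is dual to a subspace of $Sel_\emptyset(K_m,V_f(1))$. At a finite place $w$, we have $h^2(K_{m,w},V_f)=h^0(K_{m,w},V_f(1))$. This is zero for $w\nmid p$, by purity, and at most $3$ for $w\mid p$. We conclude by Theorem 3.3(ii).

(iii) We apply (3) to the local conditions defining $t_m$. The orthogonal complement of $\mathfrak b_w$ is its nilradical, so the dual Selmer group lies in $Sel_\emptyset(K_m,V_f(1))$. The global terms $h^0$ are bounded. The local terms are as follows.

- A finite place $w\nmid p$ above $S$ contributes $h^2(K_{m,w},V_f)=0$.
- At a place $w\mid p$, the local condition is the image of $H^1(K_{m,w},\mathfrak b_w)$. It contributes $2[K_{m,w}:\mathbf Q_p]+O(1)$.
- Each of the $N_m/2$ complex places contributes $-3$.

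The sum is $N_m/2+O(P_m)$, and Theorem 3.3(ii) finishes the proof. ∎

**Remarks:** a) If $\sigma$ comes from an elliptic curve and $F'=F_0$, then $\delta=3$ by Serre's open image theorem. This gives the exponent $2/3$ of the introduction.

b) Propositions 1.1 and 2.1 hold for any $V$. For $V=\rho_{\mathcal F}$, they reduce cotorsion over $K_\infty$ to a uniform bound for the Selmer groups of $\rho_f\otimes A^n(\sigma)\otimes\tau$ over $F$, with $f$ of large weight. Theorem 3.2 gives no such bound. Indeed, the central element $-1$ of the monodromy group of $\rho_f$ acts nontrivially on these representations, so they do not occur in the adjoint of an irreducible representation.
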